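# A short proof of Kalton's criterion for Calderón couples of rearrangement invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton proved that $(X,L_\infty)$ is a Calderón couple exactly when the r.i. space $X$ is stretchable. He gave a similar criterion for pairs $(X,Y)$ which are separated by their Boyd indices or by concavity and convexity. We obtain all three results from one short argument. The argument also removes a concavity assumption on $Y$.

## 1. Introduction

Let $(X,Y)$ be a Banach couple, with K-functional
$$K(t,f)=\inf\{\|x\|_X+t\|y\|_Y:\ f=x+y\}.$$
A linear operator $T$ on $X+Y$ is *admissible* if $\|T\|=\max(\|T\|_X,\|T\|_Y)$ is finite. The pair is a *Calderón couple* if, whenever $K(t,g)\le K(t,f)$ for all $t>0$, some admissible $T$ maps $f$ to $g$. It is a *uniform* Calderón couple if $\|T\|$ can be bounded independently of $f$ and $g$.

The first example, $(L_1,L_\infty)$, is due to Calderón [2] and Mityagin [8]. For the pairs $(L_p,L_q)$ see Lorentz and Shimogaki [7], Sparr [10] and Cwikel [3]. In the other direction, Ovchinnikov [9] found a pair of rearrangement invariant (r.i.) spaces without the property. Kalton [5] decided the question for large classes of pairs by means of two shift properties, which we recall in Section 2. His result is our Theorem 4.2. It says that if

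* (a) $Y=L_\infty$, or
* (b) the Boyd indices satisfy $q_X<p_Y$, or
* (c) $X$ is $p$-concave and $Y$ is $p$-convex for some $1\le p<\infty$,

then $(X,Y)$ is a (uniform) Calderón couple if and only if $X$ is stretchable and $Y$ is compressible. These are Theorems 5.4, 5.3 and 5.5 of [5]. In case (c) it is also assumed there that $Y$ is $r$-concave for some $r<\infty$; we will not need this. For a recent application see [6]. We know of no earlier proof other than the original one.

Our starting point is a feature common to the three cases. Moving mass to the right, with mass measured in a suitable weighted $\ell_p$-norm, essentially increases the $X$-norm and decreases the $Y$-norm. As a result, the block operator which stretchability makes bounded on $X$ is automatically bounded on $Y$ (Lemma 3.2). Thus we need neither the shift properties for pairs of [5, Section 3] nor the reduction to exponentially separated couples in [5, Lemmas 5.6–5.9]. For necessity we apply the Calderón property just once, to vectors built from the extremals of finite-dimensional problems (Lemma 3.1). This replaces the families of operators and the open mapping argument of [5, Theorem 4.2].

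Several ideas come from [5], although we use none of its results. They are the dyadic discretization, the level sets of $\|e_n\|_X/\|e_n\|_Y$, the lacunary test vector together with the diagonal of the resulting operator, and blocking by the growth of partial norms. Dividing the coordinates according to whether a head or a tail is dominated is also done in [5], and earlier in [3]. The averaging in case (c) is a form of the Hardy–Littlewood–Pólya principle [4], and passing to a generalized limit of operators goes back to [2].

We finish the introduction with some notation. A *Köthe space* is a Banach lattice of measurable functions which is an ideal, contains the indicators of sets of finite measure, and has the Fatou property: its unit ball is closed under local convergence in measure. An *r.i. space* is a Köthe space on $\Omega=[0,1]$, $[0,\infty)$ or $\mathbb N$, with the usual measure $\mu$, whose norm depends only on the rearrangement $f^*(t)=\inf\{s\ge0:\mu(|f|>s)<t\}$. On $\mathbb N$ we read $\ell_p$ for $L_p$. With $D_af(t)=f^*(t/a)$ for $t\in\Omega$, the Boyd indices are given by
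$$\frac1{p_X}=\lim_{a\to\infty}\frac{\log\|D_a\|_X}{\log a},\qquad \frac1{q_X}=\lim_{a\to0}\frac{\log\|D_a\|_X}{\log a}.$$
A Köthe space is *$p$-convex* if $\|(\sum|f_k|^p)^{1/p}\|\le M(\sum\|f_k\|^p)^{1/p}$ for some $M$ and all finite families. It is *$p$-concave* if the reverse inequality holds, up to a constant.

Write $g\prec f$ if $\int_0^tg^*\le\int_0^tf^*$ for all $t>0$. The only interpolation result we quote is the classical Calderón–Mityagin theorem (see [1, Chapter 3, §2]): *an operator contractive on $L_1$ and $L_\infty$ is contractive on every r.i. space, and if $g\prec f$ in $L_1+L_\infty$ then some such operator maps $f$ to $g$.* It serves only to pass between functions and sequences.

## 2. The shift properties and separated pairs

Let $J$ be an interval in $\mathbb Z$, and let $E,F$ be Köthe sequence spaces on $J$ with unit vectors $e_n$. We write $h_A=h\chi_A$, and use $h_{<n}$, $h_{\le n}$, etc. for restrictions to half-lines. Inequalities between sets of integers are meant elementwise.

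A finite sequence of pairs $(x_k,y_k)$ is *interlaced* if there are nonempty finite sets $A_1<B_1<A_2<B_2<\cdots$ with $\operatorname{supp}x_k\subset A_k$ and $\operatorname{supp}y_k\subset B_k$. The space $E$ has the *right-shift property* (RSP), with constant $R$, if for interlaced sequences
$$\|y_k\|_E\le\|x_k\|_E\ \text{ for all }k\quad\Longrightarrow\quad\Big\|\sum y_k\Big\|_E\le R\Big\|\sum x_k\Big\|_E.$$
Exchanging $x_k$ and $y_k$ in this implication defines the *left-shift property* (LSP). These are the definitions of [5], with the scalar coefficients absorbed into the vectors.

Call the pair $(E,F)$ *separated* if there are a weighted $\ell_p$-space $G$ on $J$, where $1\le p\le\infty$, and a constant $M$ such that for interlaced sequences
$$\|x_k\|_G\le\|y_k\|_G\ \text{ for all }k\quad\Longrightarrow\quad\Big\|\sum x_k\Big\|_E\le M\Big\|\sum y_k\Big\|_E,\tag{1}$$
$$\|y_k\|_G\le\|x_k\|_G\ \text{ for all }k\quad\Longrightarrow\quad\Big\|\sum y_k\Big\|_F\le M\Big\|\sum x_k\Big\|_F.\tag{2}$$
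Reversing the order of $J$ while exchanging $E$ and $F$ preserves both separation and the Calderón property, and it interchanges (RSP) and (LSP). We refer to this as *symmetry*. The constants implicit in $\lesssim$ and $\approx$ depend only on $M$.

**Lemma 2.1.** *Suppose $(E,F)$ is separated. Then there is a nondecreasing function $\ell:J\to\mathbb Z$ such that, for $n\in J$ and $h\in E+F$,*
$$\|h_{\le n}\|_E+2^{\ell(n)}\|h_{\ge n}\|_F\lesssim K(2^{\ell(n)},h).\tag{3}$$
*Moreover, for each $c$ there is $\gamma_c>0$ such that $\|x\|_E\approx\gamma_c\|x\|_G$ for all $x$ finitely supported in $\ell^{-1}(c)$.*

*Proof.* Put $u_n=\|e_n\|_E/\|e_n\|_G$ and $v_n=\|e_n\|_F/\|e_n\|_G$. If $x$ and $y$ are finitely supported in $(-\infty,n]$ and $[n,\infty)$ respectively, then
$$\frac{\|x\|_E}{u_n}\lesssim\|x\|_G\lesssim\frac{\|x\|_F}{v_n},\qquad \frac{\|y\|_F}{v_n}\lesssim\|y\|_G\lesssim\frac{\|y\|_E}{u_n}.\tag{4}$$
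To see this, split off the $n$th coordinate, and use (1) and (2) to compare the rest with a multiple of $e_n$ of the same $G$-norm.

In particular $u_m\lesssim u_n$ and $v_n\lesssim v_m$ for $m\le n$. So if we set
$$\ell(n)=\Big\lfloor\log_2\sup_{m\le n}u_m/v_m\Big\rfloor,$$
then $t=2^{\ell(n)}\approx u_n/v_n$. Now (4) gives $\|x\|_E\lesssim t\|x\|_F$ and $t\|y\|_F\lesssim\|y\|_E$, and by the Fatou property this remains true for infinite supports. Hence, whenever $h=h'+h''$, the left side of (3) is $\lesssim\|h'\|_E+t\|h''\|_F$. This proves (3).

If $m\le n$ and $\ell(m)=\ell(n)$, then $u_n\approx u_mv_n/v_m\lesssim u_m$, so $u_n\approx u_m$. By (4), $u_m\|x\|_G\lesssim\|x\|_E\lesssim u_n\|x\|_G$ for $x$ supported in $[m,n]$. The last assertion follows. ∎

We call $\ell(n)$ the *level* of $n$. If $h$ is finitely supported on levels in $[a,b]$, then (3) gives
$$\|h\|_F\lesssim2^{-a}\|h\|_E,\qquad \|h\|_E\lesssim K(2^b,h)\le2^b\|h\|_F.\tag{5}$$

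Let $\tau_jh(n)=h(n-j)$, with $h$ extended by zero outside $J$, and let $\kappa_\pm(E)=\lim_{j\to\infty}\|\tau_{\pm j}\|_E^{1/j}$.

**Lemma 2.2.** *If $\kappa_-(E)\kappa_+(F)<1$, then $(E,F)$ is separated.*

*Proof.* Choose $\theta>\kappa_+(F)$ with $\theta\kappa_-(E)<1$, and put $\|h\|_G=\sup_n\theta^n|h(n)|$. Write $x=\sum x_k$ and $y=\sum y_k$. Under the hypothesis of (1), each $n\in\operatorname{supp}x$ satisfies $|x(n)|\le\theta^j|y(n+j)|$ for some $j\ge1$. Thus $|x|\le\sum_{j\ge1}\theta^j\tau_{-j}|y|$. Under the hypothesis of (2) we get $|y|\le\sum_{j\ge1}\theta^{-j}\tau_j|x|$ in the same way. Both $\sum\theta^j\|\tau_{-j}\|_E$ and $\sum\theta^{-j}\|\tau_j\|_F$ converge, so (1) and (2) hold. ∎

## 3. Calderón couples of sequence spaces

Throughout this section $(E,F)$ is separated.

By a *system* we mean a finite sequence $\mathcal S$ of pairs $(A_k,B_k)$ of nonempty finite subsets of $J$ such that
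$$\ell(A_k)\le\ell(B_k)<\ell(A_{k+1}).$$
Only the levels are ordered, so $A_k$ and $B_k$ may intermingle within one level. The *span* of the $k$th pair is $[a_k,b_k]$, where $a_k=\min\ell(A_k)$ and $b_k=\max\ell(B_k)$.

Let $\Gamma(\mathcal S)$ be the least constant such that $\|\sum y_k\|_E\le\Gamma(\mathcal S)\|\sum x_k\|_E$ whenever $x_k,y_k$ are supported in $A_k,B_k$ and $\|y_k\|_E\le\|x_k\|_E$. By compactness this constant is attained. It equals $1$ for a single pair, and it is subadditive when a system is partitioned into subsystems.

**Lemma 3.1.** *If $(E,F)$ is a Calderón couple, then $\sup_{\mathcal S}\Gamma(\mathcal S)<\infty$.*

*Proof.* Suppose not. We first choose systems $\mathcal S_1,\mathcal S_2,\dots$ with $\Gamma(\mathcal S_i)>i$, such that each span of $\mathcal S_i$ is at distance at least $i$ from all other spans of $\mathcal S_1,\dots,\mathcal S_i$. If the spans chosen before stage $i$ lie in $[-N,N]$, take a system with $\Gamma>i^2+2(N+i)+1$. Delete the pairs whose spans meet $[-N-i,N+i]$; there are at most $2(N+i)+1$ of them. Divide the remaining pairs into $i$ classes according to their index modulo $i$. By subadditivity one class will serve as $\mathcal S_i$.

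List the pairs of all the $\mathcal S_i$ in increasing order of span, indexed by an interval of $\mathbb Z$. Let $I_i$ be the set of indices belonging to $\mathcal S_i$. The gaps $d_k=a_{k+1}-b_k$ are at least $1$, and those adjacent to an index in $I_i$ are at least $i$. Choose extremal vectors for each $\mathcal S_i$ and normalize their blocks. We obtain scalars $\alpha_k$ and vectors $x_k,y_k$ supported in $A_k,B_k$, with $\|y_k\|_E\le\|x_k\|_E=1$ and
$$\Big\|\sum_{k\in I_i}\alpha_kx_k\Big\|_E=1,\qquad\Big\|\sum_{k\in I_i}\alpha_ky_k\Big\|_E=\Gamma(\mathcal S_i).$$

Take $\lambda_k>0$ with $\lambda_{k+1}=2^{d_k/2}\lambda_k$. For $j>k$ we have $a_j-b_k\ge d_k+\dots+d_{j-1}$, so (5) gives
$$2^{b_k}\max(\|x_j\|_F,\|y_j\|_F)\lesssim(\lambda_k/\lambda_j)^2.\tag{6}$$
Consequently $f=\sum\lambda_jx_j$ and $g=\sum\lambda_jy_j$ belong to $E+F$: the sums over $j\le k$ converge absolutely in $E$, and those over $j>k$ converge absolutely in $F$.

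Put $c_k=\max\ell(A_k)$. By (5) and the monotonicity and concavity of $K$,
$$K(t,y_k)\lesssim\min(1,2^{-c_k}t)\lesssim K(t,x_k).$$
At each step $\lambda_k$ increases, and $\lambda_k2^{-c_k}$ decreases, by a factor of at least $\sqrt2$. Therefore
$$K(t,g)\lesssim\sum_k\lambda_k\min(1,2^{-c_k}t)\lesssim\sup_k\lambda_k\min(1,2^{-c_k}t)\lesssim K(t,f).$$
So $g=Tf$ for some admissible $T$.

Let $P_k$ denote restriction to $B_k$. Then $y_k=P_kTx_k+\eta_k$, where $\eta_k=\lambda_k^{-1}P_kT(f-\lambda_kx_k)$. We estimate the part of $f$ with $j<k$ in $E$, and the part with $j>k$ in $F$, using (5) and (6). For $k\in I_i$ this gives
$$\|\eta_k\|_E\lesssim\|T\|\Big(\sum_{j<k}\frac{\lambda_j}{\lambda_k}+\sum_{j>k}\frac{\lambda_k}{\lambda_j}\Big)\lesssim2^{-i/2}\|T\|.$$
Since $\eta_k$ is supported in $B_k$, the definition of $\Gamma$ yields
$$\Big\|\sum_{k\in I_i}\alpha_k\eta_k\Big\|_E\lesssim2^{-i/2}\|T\|\,\Gamma(\mathcal S_i).$$
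On the other hand, the vector
$$\sum_{k\in I_i}\alpha_kP_kTx_k=\operatorname*{Ave}_{\varepsilon_k=\pm1}\Big(\sum_{k\in I_i}\varepsilon_kP_k\Big)T\Big(\sum_{k\in I_i}\varepsilon_k\alpha_kx_k\Big)$$
has $E$-norm at most $\|T\|$. Thus, with $C$ independent of $i$,
$$\Gamma(\mathcal S_i)\le\|T\|+C2^{-i/2}\|T\|\,\Gamma(\mathcal S_i).$$
For large $i$ this contradicts $\Gamma(\mathcal S_i)>i$. ∎

The next lemma supplies the operators for the converse.

**Lemma 3.2.** *Suppose $E$ has (RSP) with constant $R$. Let $f\in E+F$, and let $g$ be finitely supported with*
$$\|g_{\le n}\|_E\le\|f_{<n}\|_E\qquad(n\in\operatorname{supp}g).$$
*Then $g=Tf$ for an operator $T$ with $\|T\|_E\le8R$ and $\|T\|_F\le8M^2$.*

*Proof.* Assume $g\ne0$, and put $s(n)=\|f_{<n}\|_E$, which is finite by (3). Let $n_1=\min\operatorname{supp}g$, and let $n_{k+1}$ be the first $n\in\operatorname{supp}g$ with $s(n)>2s(n_k)$. When this process stops, at $n_N$ say, put $n_{N+1}=1+\max\operatorname{supp}g$. By the Fatou property there is $n_0<n_1$ in $J$ with $\|f_{[n_0,n_1)}\|_E\ge s(n_1)/2$.

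Set $W_k=[n_k,n_{k+1})$. Then for $1\le k\le N$,
$$\|g_{W_k}\|_E\le2s(n_k)\le4\|f_{W_{k-1}}\|_E.$$
The first inequality follows from the hypothesis at the last point of $W_k\cap\operatorname{supp}g$. The second holds for $k=1$ by the choice of $n_0$, and for $k\ge2$ because $\|f_{W_{k-1}}\|_E\ge s(n_k)-s(n_{k-1})$.

By the Hahn–Banach theorem there are rank-one operators $T_k$ on $E$, of norm at most $4$, which map $f_{W_{k-1}}$ to $g_{W_k}$. Define
$$Th=\sum_{k=1}^NT_k(h_{W_{k-1}}),$$
so that $Tf=g$.

Given $h$, put $x_k=4h_{W_{k-1}}$ and $y_k=T_k(h_{W_{k-1}})$. The pairs with $k$ even are interlaced, as are those with $k$ odd. Since $\|y_k\|_E\le\|x_k\|_E$, (RSP) gives $\|Th\|_E\le8R\|h\|_E$. If $y_k\ne0$, then (1) for a single pair gives
$$\frac{\|x_k\|_E}{\|x_k\|_G}\le M\frac{\|y_k\|_E}{\|y_k\|_G}.$$
Hence $\|y_k\|_G\le M\|x_k\|_G$ for every $k$, and (2) gives $\|Th\|_F\le8M^2\|h\|_F$. ∎

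**Theorem 3.3.** *For a separated pair $(E,F)$ the following are equivalent:*

*(i) $(E,F)$ is a Calderón couple;*

*(ii) $E$ has (RSP) and $F$ has (LSP);*

*(iii) $(E,F)$ is a uniform Calderón couple.*

*Proof.* (i)⇒(ii). By symmetry it suffices to treat $E$. Let $(x_k,y_k)$ be interlaced on sets $A_k,B_k$, with $\|y_k\|_E\le\|x_k\|_E$. Call a pair *flat* if $\ell$ is constant on $A_k\cup B_k$. The level rises across every pair which is not flat, so these pairs, taken alternately, form two systems.

For each level $c$ containing flat pairs, let $x^c$ and $y^c$ be the sums of the corresponding $x_k$ and $y_k$. By Lemma 2.1 these terms satisfy $\|y_k\|_G\lesssim\|x_k\|_G$. As $G$ is a weighted $\ell_p$-space, $\|y^c\|_G\lesssim\|x^c\|_G$, and so $\|y^c\|_E\lesssim\|x^c\|_E$. The pairs $(x^c,y^c)$ are supported on a third system. Applying Lemma 3.1 to the three systems and adding, we obtain (RSP).

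(ii)⇒(iii). Suppose $K(t,g)\le K(t,f)$ for all $t$, and assume first that $g$ is finitely supported. For $t=2^{\ell(n)}$, (3) gives
$$\|g_{\le n}\|_E+t\|g_{\ge n}\|_F\lesssim K(t,f)\le\|f_{<n}\|_E+|f(n)|\,\|e_n\|_E+t\|f_{>n}\|_F.$$
According to which term on the right is largest, one of the inequalities
$$\|g_{\le n}\|_E\le C\|f_{<n}\|_E,\qquad|g(n)|\le C|f(n)|,\qquad\|g_{\ge n}\|_F\le C\|f_{>n}\|_F$$
holds at each $n$, where $C$ depends only on $M$. Partition the support of $g$ accordingly, and write $g=g_1+g_2+g_3$. Lemma 3.2 maps $f$ to $g_1/C$, a contractive multiplier maps $f$ to $g_2/C$, and the symmetric form of Lemma 3.2 maps $f$ to $g_3/C$. Hence $g=Tf$ with $\|T\|\le C'$, where $C'$ depends only on $M$ and the two shift constants.

For general $g$, apply this to the truncations to obtain $T_N$ with $T_Nf=g_{[-N,N]}$ and $\|T_N\|\le C'$. For each $h\in E+F$ and $n\in J$ the numbers $T_Nh(n)$ are bounded. Let $Th(n)$ be their limit along a fixed free ultrafilter. Then $T$ is linear and $Tf=g$. By the Fatou property the unit balls of $E$ and $F$ are closed in the topology of coordinatewise convergence, so $\|T\|\le C'$.

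The implication (iii)⇒(i) is trivial. ∎

*Remark.* Together with Lemma 2.2, this contains [5, Theorem 4.5(a)]. Part (b) of that theorem, on abstract sequence spaces with upper and lower $p$-estimates, is neither used nor reproved here. In the arXiv text it rests on Lemma 3.5(a), which needs a further hypothesis. Indeed, on $\mathbb Z_+$ take $\|h\|_E=\sum2^n|h(n)|$ and $\|h\|_F=\|h_{\rm even}\|_2+\|h_{\rm odd}\|_1$. The assumptions of that lemma hold with $p=1$, but no bounded operator on $F$ sends every $e_{2k}$ to $\frac12e_{2k+1}$. Condition (2) provides the missing control.

## 4. Calderón couples of r.i. spaces

Let $\Delta_n=[2^n,2^{n+1})\cap\Omega$, and let $J$ be the set of $n$ with $\mu(\Delta_n)>0$. Then $\mu(\Delta_n)=2^n$ for $n\in J$. We identify a sequence $x$ on $J$ with the step function $\sum x(n)\chi_{\Delta_n}$. The step functions in an r.i. space $X$ then form a Köthe sequence space $E_X$. Following [5], we call $X$ *stretchable* if $E_X$ has (RSP), and *compressible* if $E_X$ has (LSP).

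The following reduction is essentially [5, Proposition 5.2].

**Proposition 4.1.** *A pair $(X,Y)$ of r.i. spaces is a Calderón couple (resp. a uniform Calderón couple) if and only if $(E_X,E_Y)$ is.*

*Proof.* The projection $P$ which averages over each $\Delta_n$ is contractive on $X$ and $Y$. So the two K-functionals agree on step functions, and composing with $P$ proves the "only if" part.

For the converse put $f^\flat=Pf^*$, which is nonincreasing. The concave functions $\int_0^tf^*$ and $\int_0^t(f^\flat)^*$ agree at the points $t_n=\mu(\bigcup_{m\le n}\Delta_m)$, and every positive $t\in\Omega$ lies in some $[t_n,2t_n]$. Thus $f^\flat\prec f\prec2f^\flat$.

If $K(t,g)\le K(t,f)$ for all $t$, it follows that $K(t,g^\flat)\le2K(t,f^\flat)$. So $g^\flat=Sf^\flat$ with $S$ admissible for $(E_X,E_Y)$. The Calderón–Mityagin theorem gives operators with $Uf=f^\flat$, $Vg^\flat=g$, $\|U\|\le1$ and $\|V\|\le2$. Then $VSPU$ maps $f$ to $g$ and has norm at most $2\|S\|$. ∎

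**Theorem 4.2.** *Let $X,Y$ be r.i. spaces on $[0,1]$, $[0,\infty)$ or $\mathbb N$. Suppose that*

*(a) $Y=L_\infty$, or*

*(b) $q_X<p_Y$, or*

*(c) $X$ is $p$-concave and $Y$ is $p$-convex for some $1\le p<\infty$.*

*Then $(X,Y)$ is a Calderón couple if and only if $X$ is stretchable and $Y$ is compressible. In that case it is a uniform Calderón couple.*

*Proof.* By Theorem 3.3 and Proposition 4.1, we need only show that $(E_X,E_Y)$ is separated.

In case (b), note that $\mu(|\tau_jx|>s)\le2^j\mu(|x|>s)$ for all $j\in\mathbb Z$. So $\|\tau_j\|_{E_X}\le\|D_{2^j}\|_X$, and likewise for $Y$. Hence
$$\kappa_-(E_X)\kappa_+(E_Y)\le2^{-1/q_X+1/p_Y}<1,$$
and Lemma 2.2 applies.

In the other cases take $G=E_{L_p}$, with $p=\infty$ in case (a). By monotonicity of the norms, it is enough to check (1) and (2) for nonnegative interlaced pairs with $\|x_k\|_p=\|y_k\|_p>0$. Write $x=\sum x_k$ and $y=\sum y_k$, and let $m_k$ be the first index at which $y_k$ is nonzero. As a function, $x_k$ lives on a set of measure at most $2^{m_k}$. The support of $y_k$ can be cut into sets $Q$ of measure $2^{m_k}$, on each of which $y_k$ is constant.

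In case (a) it follows that $\mu(x_k>s)\le\mu(y_k>s)$ for all $s>0$. Summing over $k$ gives $x^*\le y^*$, which proves (1). Condition (2) is trivial, since $E_Y=G$.

In case (c), choose one of the sets $Q$ at random, with probability $\int_Qy_k^p/\|y_k\|_p^p$. Cut $Q$ and the support of $x_k$ into finitely many cells of equal measure, with $x_k$ constant on each cell. Move the cells of $x_k$ to cells of $Q$ by a uniformly random injection. The result is a random function $\xi_k$, equimeasurable with $x_k$ and carried by the support of $y_k$. On each $Q$,
$$\mathbb E\,\xi_k^p=\frac{\int_Qy_k^p}{\|y_k\|_p^p}\cdot\frac{\|x_k\|_p^p}{\mu(Q)}=y_k^p.$$
Thus $\xi=\sum\xi_k$ is always equimeasurable with $x$, and $y=(\mathbb E\,\xi^p)^{1/p}$, where the expectation is a finite convex combination. The $p$-concavity of $X$ and the $p$-convexity of $Y$ now give
$$\|x\|_X=(\mathbb E\|\xi\|_X^p)^{1/p}\le M\|y\|_X,\qquad\|y\|_Y\le M(\mathbb E\|\xi\|_Y^p)^{1/p}=M\|x\|_Y.$$
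These are (1) and (2). ∎

**Corollary 4.3.** *Let $X$ be any r.i. space. Then $(X,L_\infty)$ is a (uniform) Calderón couple if and only if $X$ is stretchable, and $(L_1,X)$ is a (uniform) Calderón couple if and only if $X$ is compressible.*

*Proof.* Weighted $\ell_p$-spaces have both shift properties, so $L_\infty$ is compressible and $L_1$ is stretchable. Apply case (a), and case (c) with $p=1$, noting that every Köthe space is $1$-convex. ∎
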